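\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title[Permutations preserving a set of distances]{Permutations of finite quadratic spaces preserving a set of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\E{\mathcal{E}}
\def\g{\mathfrak{g}}
\def\vb{\mathbf{b}}
\def\vu{\mathbf{u}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{0}}
\def\vQ{\mathbf{Q}}
\def\tV{\widetilde{V}}
\DeclareMathOperator{\ag}{AG}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
Let $Q$ be a nondegenerate quadratic form in $n\ge 3$ variables over a finite field of any characteristic, and let $D$ be any nonempty proper subset of the field. We determine all permutations of the space which preserve the relation $Q(\vx-\vy)\in D$, as well as all isomorphisms between two such relations. The known classification of the integral automorphisms of $\ag(n,q)$ is the case where $Q$ is a sum of squares and $D$ is the set of squares.
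\end{abstract}

\maketitle

\section{Introduction}

In what follows $p$ is any prime, $2$ included, and $F$ is the field of order $q=p^h$. A \emph{quadratic space} $(V,Q)$ over $F$ is an $F$-vector space $V$ of finite dimension $n$ with a quadratic form $Q$ whose polar form
$$
B(\vx,\vy)=Q(\vx+\vy)-Q(\vx)-Q(\vy)
$$
is nondegenerate. (Thus $n$ is even if $p=2$.) We regard $Q(\vx-\vy)$ as the \emph{distance} of $\vx$ and $\vy$. A set $D\subseteq F$ is \emph{nontrivial} if $D\ne\emptyset,F$. A \emph{$D$-automorphism} of $(V,Q)$ is a permutation $\gamma$ of $V$ such that
\begin{equation}\label{def}
Q(\vx-\vy)\in D \iff Q(\vx^\gamma-\vy^\gamma)\in D \quad\text{for all } \vx,\vy\in V.
\end{equation}
When $q$ is odd, $Q=x_1^2+\cdots+x_n^2$ and $D$ is the set $\square_q$ of squares of $F$ (with $0\in\square_q$), these are the \emph{integral automorphisms} of $\ag(n,q)$.

The integral automorphisms of the plane are known from \cite{KK,KR,K}. For $n\ge 3$ the semiaffine ones were listed by Kurz and Meyer \cite{KM}, and Kov\'acs, Kutnar, Ruff and Sz\H onyi proved that there are no others.

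\begin{thm}[Kov\'acs, Kutnar, Ruff and Sz\H onyi \cite{KKRS}]\label{T-old}
For $q$ odd and $n\ge 3$, a permutation of $F^n$ is an integral automorphism if and only if it has the form $\vx\mapsto a\vx^\sigma A+\vb$ with $a\in F^\times$, $\sigma\in\aut(F)$, $AA^T=I$ and $\vb\in F^n$.
\end{thm}

A few other sets $D$ have been treated. In odd characteristic the case $D=\{0\}$ is contained in a theorem of Lester \cite{Les}, and the preservers of one nonzero distance were studied by Rad\'o \cite{R}, in analogy with the Beckman--Quarles theorem \cite{BQ}. When the $D$-automorphisms are known to form a group of rank $3$, one can use Liebeck's classification \cite{Lieb} and the later descriptions of the automorphism groups of rank $3$ graphs \cite{GVW,S}. Other sets $D$ occur in constructions of strongly regular graphs, see \cite{MX}. We know of no earlier result for a general $D$.

The aim of this paper is to solve the problem for every $D$, every $Q$ and every $q$, provided that $n\ge 3$. The answer involves a phenomenon which is absent from Theorem~\ref{T-old}. Call $(K,\tau)$ a \emph{reduction} of $D$ if $K$ is a subfield of $F$, $\tau:F\to K$ is a nonzero $K$-linear map, and $D$ is a union of fibres of $\tau$. Then $(V,\tau\circ Q)$ is a quadratic space of dimension $n[F:K]$ over $K$, and its $\tau(D)$-automorphisms are the same as the $D$-automorphisms of $(V,Q)$. In particular, the latter include the whole orthogonal group of $\tau\circ Q$. A reduction is \emph{minimal} if $|K|$ is as small as possible, and $D$ is \emph{reduced} if $(F,\mathrm{id})$ is a minimal reduction. The fibres of $\tau$ have size $q/|K|$, so $D$ is reduced whenever $q=p$ or $p\nmid |D|$. We show that reductions are the only source of additional automorphisms.

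\begin{thm}\label{T-main}
Let $(V,Q)$ be a quadratic space of dimension $n\ge 3$ over a finite field $F$, and let $D\subset F$ be nontrivial. Let $(K,\tau)$ be a minimal reduction of $D$ and put $P=\tau\circ Q$. Then the $D$-automorphisms of $(V,Q)$ are exactly the mappings
$$
\vx\mapsto L(\vx)+\vb,
$$
where $\vb\in V$ and, for some $\sigma\in\aut(K)$ and $\lambda\in K^\times$ with $\lambda\,\tau(D)^\sigma=\tau(D)$, the map $L$ is a $\sigma$-semilinear bijection of the $K$-space $V$ satisfying
$$
P(L(\vx))=\lambda P(\vx)^\sigma\quad\text{for all }\vx\in V.
$$
All $D$-automorphisms are semiaffine over $F$ if and only if $D$ is reduced.
\end{thm}

To recover Theorem~\ref{T-old}, note that $|\square_q|=(q+1)/2$ is prime to $p$, so we may take $K=F$ and $P=Q$. The condition on $\lambda$ says that $\lambda=a^2$, and if we write $L(\vx)=a\vx^\sigma A$, then the condition on $L$ says that $AA^T=I$.

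We obtain Theorem~\ref{T-main} from a statement about two spaces, whose fields and dimensions are not assumed to agree.

\begin{thm}\label{T-iso}
Let $(V,Q)$ and $(V',Q')$ be quadratic spaces of dimension at least $3$ over finite fields $F$ and $F'$, and let $D\subset F$ and $D'\subset F'$ be nontrivial and reduced. Suppose that $\gamma:V\to V'$ is a bijection such that
$$
Q(\vx-\vy)\in D\iff Q'(\vx^\gamma-\vy^\gamma)\in D'\quad\text{for all }\vx,\vy\in V,
$$
and put $L(\vx)=\vx^\gamma-\vz^\gamma$. Then there are a field isomorphism $\sigma:F\to F'$ and a nonzero $\lambda\in F'$ such that $L$ is $\sigma$-semilinear, $Q'(L(\vx))=\lambda Q(\vx)^\sigma$ for all $\vx\in V$, and $D'=\lambda D^\sigma$.
\end{thm}

\section{Proofs of Theorems~\ref{T-main} and~\ref{T-iso}}

Let us first see that Theorem~\ref{T-iso} implies Theorem~\ref{T-main}. A reduction of $\tau(D)$ can be composed with $\tau$ to give a reduction of $D$. Hence, by minimality, $\tau(D)$ is a reduced nontrivial subset of $K$. Theorem~\ref{T-iso}, with both spaces equal to $(V,P)$, shows that each $D$-automorphism has the stated form. The converse is immediate, and the maps in question are semiaffine over $F$ if $K=F$. Suppose that $K\ne F$, and choose $\vu$ with $P(\vu)\ne0$. The map
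$$
\vx\mapsto\vx-\frac{\tau(B(\vx,\vu))}{P(\vu)}\,\vu
$$
is an isometry of $P$ with exactly $q^n/|K|>q^{n-1}$ fixed points, so it fixes an $F$-basis of $V$. An $F$-semilinear map which fixes a basis has either $q^n$ or at most $q^{n/2}$ fixed points. Thus this $D$-automorphism is not semiaffine over $F$.
\medskip

The proof of Theorem~\ref{T-iso} has two parts. First we show that $L$ is additive (Lemmas~\ref{L2} and~\ref{L3}). Here we follow the strategy of \cite[Lemma~2]{KKRS}, which combines the O'Nan--Scott theorem with the result below; this part depends on the classification of finite simple groups.

\begin{thm}[Guralnick {\cite[Corollary~2]{G}}]\label{T-G}
A nonabelian simple transitive permutation group of prime power degree is either $2$-transitive, or is $\mathrm{PSU}(4,2)$ of degree $27$ with subdegrees $1$, $10$ and $16$.
\end{thm}

The argument in \cite{KKRS} then continues with the theorems of Liebeck and Lester. This route is closed to us, since the rank of our group is unbounded. Instead, in the second and main part we show that, if a nonconstant function on $V$ factors through $Q$, then a form $\tau\circ Q$ can be read off from it using only the addition of $V$ (Lemmas~\ref{L4} and~\ref{L5}).
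\medskip

We begin with notation. Let $k$ be an algebraic closure of $F$. For a finite $\F_p$-space $X$ of dimension $N$, let $X^\vee$ be the $N$-dimensional $k$-space of additive maps $X\to k$. Each function $\varphi:X\to k$ is a polynomial in members of $X^\vee$, and its \emph{degree} is the least degree of such a polynomial. Let $A_e(X)$ be the space of functions of degree at most $e$ modulo those of degree less than $e$, and let $A(X)=\bigoplus_e A_e(X)$ be the resulting graded algebra. For every basis $z_1,\dots,z_N$ of $X^\vee=A_1(X)$ we have
$$
A(X)=k[z_1,\dots,z_N]/(z_1^p,\dots,z_N^p),
$$
because the functions $z_i^p$ are additive and both sides have dimension $p^N$. As all exponents are less than $p$, an element of $A(X)$ is killed by $\partial/\partial z_i$ only if it does not involve $z_i$. The \emph{leading form} $\overline\varphi$ of a nonzero function of degree $e$ is its class in $A_e(X)$. For a space $\I$ of functions, $\overline\I$ is the span of the leading forms of its nonzero members; we have $\dim\overline\I=\dim\I$.

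Let $\tV=V\otimes_{\F_p}k$, the dual space of $V^\vee$. For $u\in\tV$ and $T\in\End(\tV)$, let $\partial_u$ and $\delta_T$ be the derivations of $A(V)$ given on $V^\vee$ by $\partial_u\ell=\ell(u)$ and $\delta_T\ell=\ell\circ T$. Then $[\delta_S,\delta_T]=\delta_{[T,S]}$. An element $R\in A_2(V)$ is determined by the symmetric bilinear form $\beta_R(\xi,\eta)=\partial_\xi\partial_\eta R$ on $\tV$, and
\begin{equation}\label{act}
\beta_{\delta_TR}(\xi,\eta)=\beta_R(T\xi,\eta)+\beta_R(\xi,T\eta).
\end{equation}
All these notions depend only on the additive group of $V$.

Now we bring in $F$ and $Q$. The maps $t_j:t\mapsto t^{p^j}$, $j\in\Z_h$, form a basis of $F^\vee$. Fix $F$-coordinates $x_1,\dots,x_n$ on $V$, let $W_j$ be the $k$-span of $x_1^{p^j},\dots,x_n^{p^j}\in V^\vee$, and let $A^{(j)}$ be the subalgebra of $A(V)$ generated by $W_j$. Then
$$
V^\vee=\bigoplus_{j\in\Z_h}W_j,\qquad \tV=\bigoplus_{j\in\Z_h}V_j,\qquad A(V)=\bigotimes_{j\in\Z_h}A^{(j)},
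$$
where $V_j$ is the annihilator of all $W_l$ with $l\ne j$. Let $Q_j\in A^{(j)}$ be the class of the function $Q^{p^j}$ in $A_2(V)$. The Gram matrix of $\beta_{Q_j}$ on $V_j$ is that of $B$ with each entry raised to the power $p^j$, so $\beta_{Q_j}$ is nondegenerate on $V_j$. Since $Q_j^p=0$ in $A(V)$, the substitution $t_j\mapsto Q_j$ defines an algebra homomorphism $A(F)\to A(V)$, which we write as $g\mapsto g(\vQ)$. From here on $n\ge3$.

\begin{lem}\label{L1}
The following hold.
\begin{enumerate}[(i)]
\item $Q_j^a\ell\ne0$ whenever $0\le a\le p-1$ and $0\ne\ell\in W_j$.
\item $Q_j^aR\ne0$ whenever $0\le a\le p-2$ and $0\ne R\in W_jW_j$.
\item Let $Z$ be one of the subspaces $k$, $V^\vee$ or $W_jW_l$ $(j\ne l)$ of $A(V)$. Then the linear map $A(F)\otimes Z\to A(V)$, $g\otimes z\mapsto g(\vQ)z$, is injective.
\item If $f:F\to k$ is nonzero of degree $e$, then $f\circ Q$ has degree $2e$ and leading form $\overline f(\vQ)$.
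\end{enumerate}
\end{lem}

\begin{proof}
(i) There is a basis $z_1,\dots,z_n$ of $W_j$ such that $Q_j-z_1z_2$ involves only $z_3,\dots,z_n$ and $\ell\notin\langle z_1,z_2\rangle$. Indeed, if $p$ is odd, write $Q_j=\sum y_r^2$, number the $y_r$ so that $\ell$ involves $y_3$, and factor $y_1^2+y_2^2$. If $p=2$, then $n\ge4$; write $Q_j=z_1z_2+z_3z_4+\cdots$ and number the pairs so that $\ell$ involves $z_3$ or $z_4$. Let $\ell_0\ne0$ be the part of $\ell$ in $\langle z_3,\dots,z_n\rangle$. The component of $Q_j^{p-1}\ell$ of degree $2p-2$ in $z_1,z_2$ is $(z_1z_2)^{p-1}\ell_0\ne0$, and (i) follows.

(ii) If $Q_j^aR=0$, then $0=Q_j\,\partial_u(Q_j^aR)=Q_j^{a+1}\partial_uR$ for all $u\in\tV$. By (i), every $\partial_uR$ is zero, so $R=0$.

(iii) Let $z_1,\dots,z_n$ be a basis of $W_j$. By (i) and the grading, the elements $Q_j^a$ and $Q_j^az_r$ with $0\le a<p$ and $1\le r\le n$ are linearly independent in $A^{(j)}$. Hence the products obtained by choosing one such element for each $j$ are linearly independent in $A(V)$. This gives (iii).

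(iv) The function $f\circ Q$ has degree at most $2e$. Its class in $A_{2e}(V)$ is $\overline f(\vQ)$, which is nonzero by (iii).
\end{proof}

Let $D$ be nontrivial and let $G$ be the group of all $D$-automorphisms of $(V,Q)$. It contains the group $E$ of translations and the group $M$ of linear isometries of $Q$. For $a\in F$ put $S_a=\{\vx\in V\setminus\{\vz\}:Q(\vx)=a\}$. By \cite[Theorems~6.26, 6.27 and~6.32]{LN},
\begin{equation}\label{size}
|S_a|=\begin{cases}
q^{n-1}-1 & \text{if $n$ is odd and $a=0$},\\
q^{n-1}\pm q^{(n-1)/2} & \text{if $n$ is odd and $a\ne0$},\\
q^{n-1}\pm(q-1)q^{n/2-1}-1 & \text{if $n$ is even and $a=0$},\\
q^{n-1}\mp q^{n/2-1} & \text{if $n$ is even and $a\ne0$}.
\end{cases}
\end{equation}
In all cases $|S_a|\ge q^{n-1}-q^{\lfloor n/2\rfloor}>0$.

\begin{lem}\label{L2}
The orbits of $M$ on $V\setminus\{\vz\}$ are the sets $S_a$, and the only $M$-invariant additive subgroups of $V$ are $\{\vz\}$ and $V$. The group $G$ is primitive, but not $2$-transitive.
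\end{lem}

\begin{proof}
The orbits are given by Witt's extension theorem \cite[Theorem~7.4]{T}. A proper nonzero $M$-invariant subgroup would contain some $S_a$ and lie in the kernel of some nonzero $\ell\in V^\vee$. If $f$ is the characteristic function of $\{a\}$, then $(f\circ Q)\,\ell$ would be the zero function. However, $\overline f(\vQ)\,\ell\ne0$ by Lemma~\ref{L1}(iii).

A block of $EM$ containing $\vz$ is an $M$-invariant subgroup, so $EM$ and $G$ are primitive. Finally, the stabilizer $G_\vz$ preserves $\bigcup_{a\in D}S_a$, which is a nonempty proper subset of $V\setminus\{\vz\}$.
\end{proof}

\begin{lem}\label{L3}
The socle of $G$ is $E$.
\end{lem}

\begin{proof}
Put $H=\soc(G)$, and suppose that $H$ is a direct power of a nonabelian simple group $T$. We use the O'Nan--Scott theorem \cite[Chapter~4]{DM}. If $H$ is regular, or if $G$ is of diagonal type or is a product action built on a group of diagonal type, then $|T|$ divides the degree $q^n$, which is impossible. In the remaining types $V$ can be identified with $\Delta^r$ for some $r\ge1$, in such a way that $T$ is transitive on $\Delta$ and
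$$
H=T^r\le G\le\sym(\Delta)\wr\sym(r)
$$
in the product action. Put $m=|\Delta|$. Then $m\ge5$ and $m^r=q^n$.
\medskip

\noindent{\it Case 1.} $r=1$.
\medskip

As $G$ is not $2$-transitive, Theorem~\ref{T-G} shows that $q=n=3$ and that $10$ is a subdegree of $G$. By \eqref{size}, each $|S_a|$ is $6$, $8$ or $12$, and $10$ is not a sum of such numbers. This contradicts Lemma~\ref{L2}.
\medskip

\noindent{\it Case 2.} $r\ge2$.
\medskip

The $r(m-1)$ points of $\Delta^r$ which differ from $\vz$ in exactly one coordinate form a $G_\vz$-invariant set, and this set contains some $S_a$. Using Bernoulli's inequality we get
\begin{equation}\label{ham}
q^{n-1}-q^{\lfloor n/2\rfloor}\le r(m-1)\le 2(m^{r/2}-1)<2q^{n/2}.
\end{equation}
Hence $q^{n-2}<9$. Since $q$ is odd when $n$ is odd, $q^n$ is one of $2^4$, $3^3$, $5^3$ and $7^3$. As $m\ge5$, we must have $n=r=3$ and $m=q\in\{5,7\}$. Then the first inequality in \eqref{ham} reads $q(q-1)\le3(q-1)$, which is false.
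\medskip

Therefore $H$ is elementary abelian of order $q^n$. It is normal in the $p$-group $HE$, so it contains a nonidentity element which centralizes $E$. A regular abelian group is its own centralizer in the symmetric group, and thus $H\cap E\ne1$. Since $M$ normalizes $H\cap E$, Lemma~\ref{L2} yields $E\le H$, and so $E=H$.
\end{proof}

We turn to the second part. For a $k$-space $\I$ of functions $V\to k$ define
\begin{align*}
\g(\I)&=\{T\in\End(\tV):\delta_T\overline\I=0\},\\
\E(\I)&=\{R\in A_2(V):\delta_TR=0\text{ for all }T\in[\g(\I),\g(\I)]\}.
\end{align*}
Note that $\g(\I)$ is a Lie algebra, and that neither definition refers to $F$ or $Q$.

\begin{lem}\label{L4}
Let $\J$ be a $k$-space of functions $F\to k$ which contains a nonconstant function and is mapped onto itself by $f\mapsto f^p$. Put $\I=\{f\circ Q:f\in\J\}$. Then there are a subfield $K$ of $F$, of order $p^d$ say, and a nonzero $K$-linear map $\tau:F\to K$ with the following properties, where $s_i=\tau^{p^i}\in F^\vee$ and $P_i=s_i(\vQ)$ for $i\in\Z_d$.
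\begin{enumerate}[(i)]
\item $\overline\J$ lies in the subalgebra $k[s_0,\dots,s_{d-1}]$ of $A(F)$. In particular, $\dim\I\le|K|$.
\item $P_0,\dots,P_{d-1}$ is a basis of $\E(\I)$.
\item The nonzero $R\in\E(\I)$ for which $\beta_R$ has the least rank are the nonzero scalar multiples of the elements $P_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\g=\g(\I)$ and proceed in four steps.
\medskip

\noindent{\it Step 1.} The choice of $K$ and $\tau$.
\medskip

Let $\theta_j:\overline\J\to A(F)$ be the restriction of $\partial/\partial t_j$. The map $f\mapsto f^p$ preserves degrees. It induces the ring automorphism $\Phi$ of $A(F)$ which raises scalars to the $p$-th power and sends $t_j$ to $t_{j+1}$. We have $\Phi(\overline\J)=\overline\J$ and $\theta_{j+1}\Phi=\Phi\theta_j$. Some $\theta_j$ is nonzero, because $\J$ contains a nonconstant function, and hence all are. Moreover,
\begin{equation}\label{shift}
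\theta_l=\mu\theta_j\ \Longrightarrow\ \theta_{l+1}=\mu^p\theta_{j+1}\qquad(\mu\in k).
\end{equation}
So proportionality of the maps $\theta_j$ is a translation invariant equivalence relation on $\Z_h$. It is therefore congruence modulo some divisor $d$ of $h$, which we denote by $\equiv$. Let $K$ be the subfield of $F$ of order $p^d$.

Write $\theta_d=\mu\theta_0$. By \eqref{shift}, $\theta_{j+d}=\mu^{p^j}\theta_j$ for all integers $j\ge0$. Taking $j=h$ we get $\mu\in F$, and taking $j=0,d,\dots,h-d$ in turn we get $\mu^{1+p^d+\cdots+p^{h-d}}=1$. Hence $\mu=\alpha^{p^d-1}$ for some $\alpha\in F^\times$. With $\alpha_j=\alpha^{p^j}$ this gives
\begin{equation}\label{prop}
\alpha_j^{-1}\theta_j=\alpha_l^{-1}\theta_l\quad\text{whenever } j\equiv l.
\end{equation}
Define $\tau(t)=\tr_{F/K}(\alpha t)$. Then
\begin{equation}\label{Pi}
s_i=\sum_{j\equiv i}\alpha_jt_j\qquad\text{and}\qquad P_i=\sum_{j\equiv i}\alpha_jQ_j.
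\end{equation}
Consider the basis $s_0,\dots,s_{d-1},\alpha_dt_d,\dots,\alpha_{h-1}t_{h-1}$ of $F^\vee$. The partial derivatives with respect to its last $h-d$ members are the operators $\alpha_j^{-1}\partial/\partial t_j-\alpha_i^{-1}\partial/\partial t_i$ with $0\le i<d\le j<h$ and $i\equiv j$. They kill $\overline\J$ by \eqref{prop}, and (i) follows. By (i) and Lemma~\ref{L1}(iv),
\begin{equation}\label{ing}
\delta_TP_0=\cdots=\delta_TP_{d-1}=0\ \Longrightarrow\ T\in\g.
\end{equation}

\noindent{\it Step 2.} For each $T\in\g$ there are scalars $c_j$ such that $\delta_TP_i=\sum_{j\equiv i}c_j\alpha_jQ_j$ for all $i$.
\medskip

Write $\delta_TQ_j=R_j+\sum_{l\ne j}R_{jl}$ with $R_j\in W_jW_j$ and $R_{jl}\in W_jW_l$. For $g\in\overline\J$ we have $g(\vQ)\in\overline\I$, so the chain rule gives $\sum_j(\theta_jg)(\vQ)\,\delta_TQ_j=0$. We split this equation according to the parities of the degrees in the factors $A^{(j)}$, and obtain
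\begin{align}
(\theta_jg)(\vQ)\,R_{jl}+(\theta_lg)(\vQ)\,R_{lj}&=0\qquad(j\ne l),\label{off}\\
\sum_j(\theta_jg)(\vQ)\,R_j&=0.\label{diag}
\end{align}
By \eqref{off} and Lemma~\ref{L1}(iii), $\theta_jg\otimes R_{jl}+\theta_lg\otimes R_{lj}=0$ for all $g\in\overline\J$. If $j\not\equiv l$, then $\theta_j$ and $\theta_l$ are linearly independent, so $R_{jl}=R_{lj}=0$. If $j\equiv l$, then \eqref{prop} gives $\alpha_jR_{jl}+\alpha_lR_{lj}=0$. Consequently $\delta_TP_i=\sum_{j\equiv i}\alpha_jR_j$.

It remains to show that $R_j\in kQ_j$. Fix $j$, choose $g\in\overline\J$ with $\theta_jg\ne0$, and write $\theta_jg=\sum_{a=0}^{p-2}g_at_j^a$, where the $g_a$ do not involve $t_j$. In \eqref{diag}, project the tensor factor $A^{(j)}$ onto the graded vector space $A^{(j)}/k[Q_j]$. All summands except the $j$-th disappear, and we are left with
$$
\sum_{a=0}^{p-2}g_a(\vQ)\otimes\big(Q_j^aR_j+k[Q_j]\big)=0.
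$$
The second factors lie in different degrees, and $g_a(\vQ)\ne0$ for some $a$. For this $a$ we get $Q_j^aR_j=c_jQ_j^{a+1}$ with $c_j\in k$. Now Lemma~\ref{L1}(ii) gives $R_j=c_jQ_j$.
\medskip

\noindent{\it Step 3.} Each $P_i$ belongs to $\E(\I)$.
\medskip

Put $U_i=\bigoplus_{j\equiv i}V_j$ and $\beta=\sum_i\beta_{P_i}$. The form $\beta$ is nondegenerate, and the spaces $V_j$ are pairwise orthogonal with respect to it. The form $\beta_{P_i}$ agrees with $\beta$ on $U_i$, and its radical is the sum of the other spaces $U_{i'}$. For $u,v\in U_i$ define
$$
Y_{u,v}:\xi\mapsto\beta(\xi,u)v-\beta(\xi,v)u.
$$
By \eqref{act}, $\delta_{Y_{u,v}}$ kills $P_0,\dots,P_{d-1}$, so $Y_{u,v}\in\g$ by \eqref{ing}.

Let $T\in\g$ have the scalars $c_j$ of Step~2, and let $j\ne l$ with $j\equiv l\equiv i$. Take nonzero $u\in V_j$ and $v\in V_l$, and put $Y=Y_{u,v}$ and $R=\delta_{[T,Y]}P_i=\delta_Y\delta_TP_i$. By \eqref{act},
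$$
\beta_R(\xi,\eta)=(c_l-c_j)\,\beta(\xi,u)\,\beta(\eta,v)\quad\text{for }\xi\in V_j,\ \eta\in V_l.
$$
But Step~2, applied to $[T,Y]\in\g$, shows that $\beta_R$ vanishes on $V_j\times V_l$. Hence $c_j=c_l$. So $P_i$ is an eigenvector of $\delta_T$ for every $T\in\g$, and it is killed by all commutators of these derivations.
\medskip

\noindent{\it Step 4.} The $P_i$ span $\E(\I)$.
\medskip

We claim that $Y_{u,v}\in[\g,\g]$ for all $u,v\in U_i$. Note that $Y_{u,v}$ is bilinear and alternating in $(u,v)$, and that $\dim U_i\ge3$. If $p$ is odd, the claim follows from the identity $[Y_{w,v},Y_{u,w}]=Y_{u,v}$, valid for distinct members $u,v,w$ of an orthonormal basis of $U_i$. If $p=2$, then the maps $Z_u:\xi\mapsto\beta(\xi,u)u$ with $u\in U_i$ lie in $\g$ by \eqref{act} and \eqref{ing}, and $[Z_u,Z_v]=\beta(u,v)Y_{u,v}$. This settles the case $\beta(u,v)\ne0$. If $\beta(u,v)=0$ and $u\ne0$, choose $w\in U_i$ with $\beta(u,w)\ne0$ and use $Y_{u,v}=Y_{u,v+w}-Y_{u,w}$.

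Let $R\in\E(\I)$, and write $\beta_R(\xi,\eta)=\beta(C\xi,\eta)$ with $C\in\End(\tV)$. Each $Y=Y_{u,v}$ satisfies $\beta(Y\xi,\eta)=-\beta(\xi,Y\eta)$, so the equation $\delta_YR=0$ means that $CY=YC$. Thus $C$ preserves the image of $Y$, which is $\langle u,v\rangle$ when $u$ and $v$ are independent. As $\dim U_i\ge3$, every $1$-dimensional subspace of $U_i$ is an intersection of two such planes. Hence $C$ acts on each $U_i$ as a scalar, that is, $R$ is a linear combination of the $P_i$.

Finally, if $R=\sum_ia_iP_i$, then the rank of $\beta_R$ is $nh/d$ times the number of nonzero $a_i$. This completes the proof of (ii) and proves (iii).
\end{proof}

We can now compare two quadratic spaces with the same additive group.

\begin{lem}\label{L5}
The conclusion of Theorem~\ref{T-iso} holds if $L$ is additive.
\end{lem}

\begin{proof}
Since $|V|=|V'|$, both fields have characteristic $p$, and we regard them as subfields of $k$. We identify the additive groups of $V$ and $V'$ by means of $L$, and write $a*\vx$ for the scalar multiplication of the $F'$-structure. Let $\I$ be the space of all functions $V\to k$ which factor through $Q$ and also through $Q'$. It is mapped onto itself by $\varphi\mapsto\varphi^p$, and it contains the nonconstant characteristic function of $Q^{-1}(D)=(Q')^{-1}(D')$. Both forms are surjective, so Lemma~\ref{L4} applies to $\I$ with respect to either of them. We mark the objects belonging to $Q'$ with a prime, and put $P=\tau\circ Q$ and $P'=\tau'\circ Q'$. Thus $P_i$ is the leading form of $P^{p^i}$, and $P'_0$ is that of $P'$.

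The space $\E(\I)$ is the same in both applications. Hence $d=d'$ and $K=K'$, and by Lemma~\ref{L4}(iii),
\begin{equation}\label{same}
P'_0=\nu P_i\quad\text{for some } 0\le i<d\text{ and }\nu\in k^\times.
\end{equation}
Let $\sigma$ be the automorphism $a\mapsto a^{p^i}$ of $K$. By \eqref{Pi}, the derivatives $\partial_uP_i$ span $W=\bigoplus_{j\equiv i}W_j$. In view of \eqref{same} we also have $W=\bigoplus_{j\equiv0}W'_j$. So for $\ell\in W$ and $a\in K$,
$$
\ell(a\vx)=a^\sigma\ell(\vx)=\ell(a^\sigma*\vx).
$$
The members of $W$ separate the points of $V$, and therefore
\begin{equation}\label{semi}
a\vx=a^\sigma*\vx\quad\text{for all }a\in K,\ \vx\in V.
\end{equation}

Put $N=\nu P^\sigma$ and $\rho=P'-N$. By \eqref{same} the function $\rho$ has degree at most $1$. It vanishes at $\vz$, so it is additive. Hence the polar form of $P'$ is $\nu$ times the image under $\sigma$ of the polar form of $P$, which shows that $\nu\in K$. By \eqref{semi},
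\begin{equation}\label{rho}
\rho(a\vx)=(a^\sigma)^2\rho(\vx)\quad\text{for all }a\in K.
\end{equation}
We claim that $\rho=0$. For odd $p$ it suffices to take $a=-1$ in \eqref{rho}.

Let $p=2$, and suppose that $\rho\ne0$. By \eqref{rho}, the additive maps $\rho_r=\rho^{2^r}$, $0\le r<d$, transform under $K^\times$ by distinct characters, so they are linearly independent in $V^\vee$. Take a nonconstant $\varphi=f\circ Q'\in\I$, and let $e\ge1$ be the degree of $f$. By Lemma~\ref{L4}(i), $\overline f=g(s'_0,\dots,s'_{d-1})$ for a nonzero multilinear homogeneous polynomial $g$ of degree $e$. Thus $\varphi$ differs from $g(P',(P')^2,\dots,(P')^{2^{d-1}})$ by a function of degree at most $2e-2$. Let $g_0,\dots,g_{d-1}$ be the partial derivatives of $g$. Substituting $(P')^{2^r}=N^{2^r}+\rho_r$ we find that, modulo functions of degree at most $2e-2$,
$$
\varphi-g(N,N^2,\dots,N^{2^{d-1}})=\sum_{r=0}^{d-1}g_r(N,N^2,\dots,N^{2^{d-1}})\,\rho_r.
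$$
The right side has degree at most $2e-1$. The left side factors through $Q$, so by Lemma~\ref{L1}(iv) it is zero or has even degree. Hence the class of the right side in $A_{2e-1}(V)$ is zero. This says that
$$
\sum_{r=0}^{d-1}\widehat g_r(\vQ)\,\rho_r=0,\quad\text{where}\quad \widehat g_r=g_r\big(\nu s_i,\nu^2s_{i+1},\dots,\nu^{2^{d-1}}s_{i+d-1}\big)\in A(F).
$$
Some $\widehat g_r$ is nonzero, because $g$ is multilinear and nonconstant. This contradicts Lemma~\ref{L1}(iii), and the claim follows.

Thus $P'=\nu P^\sigma$. Every function which factors through $P$ therefore belongs to $\I$. Such functions form a space of dimension $|K|$, so by Lemma~\ref{L4}(i) they make up all of $\I$. In particular, $D$ is a union of fibres of $\tau$, and likewise $D'$ is a union of fibres of $\tau'$. Both sets are reduced, and so $F=K=F'$. Now \eqref{semi} says that $L$ is $\sigma$-semilinear. The forms $P$ and $P'$ are nonzero scalar multiples of $Q$ and $Q'$, whence $Q'=\lambda Q^\sigma$ for a nonzero $\lambda\in F'$. Since $Q$ is surjective, $D'=\lambda D^\sigma$.
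\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-iso}]
The bijection $\gamma$ conjugates $G$ onto the group of $D'$-automorphisms of $(V',Q')$, and so it carries socle to socle. By Lemma~\ref{L3} it conjugates translations to translations. Thus, for each $\vy\in V$, the difference $(\vx+\vy)^\gamma-\vx^\gamma$ does not depend on $\vx$. This means that $L$ is additive, and Lemma~\ref{L5} applies.
\end{proof}

\begin{rem}
The hypothesis $n\ge3$ cannot be dropped. For $Q=x_1x_2$ and the reduced set $D=\{0\}$, the two coordinates may be subjected to arbitrary permutations of $F$. On the other hand, bijectivity need not be assumed in Theorem~\ref{T-main}. If a map $\gamma:V\to V$ satisfies \eqref{def} and $\vx^\gamma=\vy^\gamma$, then translation by $\vx-\vy$ preserves $Q^{-1}(D)$. The vectors with this property form a proper $M$-invariant subgroup of $V$, so $\vx=\vy$ by Lemma~\ref{L2}.
\end{rem}

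\begin{rem}
Consider the graph on $V$ in which distinct points are adjacent when their distance lies in $D$. Theorem~\ref{T-main} gives its full automorphism group. By \eqref{size}, its valency is $-1$ modulo $p$ if $0\in D$, and is divisible by $p$ otherwise. So an isomorphism between two such graphs also satisfies the condition of Theorem~\ref{T-iso} for $\vx=\vy$. After passing to minimal reductions, that theorem therefore describes all isomorphisms between these graphs in dimensions at least $3$.

The same two stages, additivity followed by semilinearity in the absence of a subfield obstruction, appear in the work of Muzychuk, Ponomarenko and Yip \cite{MPY} on graphs defined by sets of directions in $\ag(2,q)$; their proofs rest on cliques and nets. Our second stage is also related to the study of overgroups of classical groups defined over an extension field, see Li \cite{Li}. The use of degrees of polynomial functions in problems of this kind is familiar from the proofs of the Carlitz--McConnel theorem, see Lenstra \cite{Len}. No result of these three papers is used above.
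\end{rem}

\end{document}
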